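\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NCQSym}{\mathrm{NCQSym}}
\newcommand{\NCSym}{\mathrm{NCSym}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\pack}{\mathrm{pack}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ser}[1]{\mathbb{Q}\langle\langle #1\rangle\rangle}

\title{\bf Symmetry Modulo an Ideal and $r$-Quasisymmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

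\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $r$-quasisymmetric functions in noncommuting
variables form a Hopf algebra. We show that they are exactly the power series of
bounded degree that every permutation of the variables fixes modulo an ideal
attached to that permutation. Closure under the product and the coproduct then
holds for the same reason as it does for symmetric functions, and neither
operation has to be computed on a basis.
\end{abstract}

\section{Introduction}

Symmetric functions in noncommuting variables go back to Wolf \cite{Wolf} in
1936, and quasisymmetric functions to Gessel \cite{Ge} nearly fifty years later.
Hivert \cite{Hi} connected symmetry and quasisymmetry by a chain of Hopf algebras
$\QSym^r(x)$. These are the invariants of a local action of the symmetric group,
in which $x_i$ and $x_{i+1}$ are exchanged in a monomial unless both occur in it
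at least $r$ times. In noncommuting variables the chain becomes
$$\NCQSym(\bx)=\NCQSym^1(\bx)\supset\NCQSym^2(\bx)\supset\cdots\supset
\NCQSym^\infty(\bx)=\NCSym(\bx).$$
The local action does not respect multiplication, so it is not evident that its
invariants even form an algebra.

Aliniaeifard, Li, and van Willigenburg \cite[Theorem 13.1]{ALvW} proved that
$\NCQSym^r(\bx)$ is a Hopf algebra for every positive integer $r$. They expand
its basis in the monomial basis of $\NCQSym(\bx)$, apply the coproduct and
shifted quasi-shuffle rules, and compare coefficients to see that the resulting
terms can be regrouped. Segovia's account \cite[Section 1.2]{Se}, on which we
rely for the contents of \cite{Hi}, also attributes the result to
\cite[Theorem 7.1]{Hi}, with the same expansion as the starting point. More
recently, Lauve and Lazzeroni \cite{LL} obtained these Hopf algebras by applying
Fock functors to a family of Hopf monoids in species, which they construct as
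quotients by Hopf ideals.

In this paper, we prove the theorem using only the ordinary action of
permutations on the variables. To each permutation $\sigma$ we attach a two-sided
ideal $J_\sigma$, and we check directly from the definition that a series $f$ of
bounded degree is $r$-quasisymmetric if and only if
$$f^\sigma\equiv f \pmod{J_\sigma}\qquad\text{for all }\sigma.$$
Congruences can be multiplied, which settles the product. Permuting one half of a
doubled alphabet settles the coproduct. The change of basis, the product and
coproduct rules, and the regrouping of terms all disappear, and no local action
or species is needed.

The ingredients have precedents. For $r=1$ and commuting variables, Buchstaber
and Erokhovets \cite[Proposition 4]{BE} and Nadeau, Spink, and Tewari
\cite[Theorem 2.3 and Corollary 2.4]{NST} show that quasisymmetric polynomials
form a ring by describing them through equalities between substitutions. Closest
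to our approach is the work of Arcis, Gonz\'alez, and M\'arquez \cite{AGM}, who
alter a group action so that each generator acts trivially on an ideal of a
monoid, as happens in Hivert's action. Their theory of quasi-multiplicative
actions shows that the invariants form an algebra, and under further conditions a
Hopf algebra, with $\NCQSym(\bx)$ among the examples. We leave the action alone
and reduce modulo the ideal, so that every map remains multiplicative and no such
theory is required. Lastly, $J_\sigma$ is an ideal because multiplying words
cannot lower the multiplicity of a letter, a fact that also enters \cite{ALvW} as
a statement about block sizes in quasi-shuffles.

The paper is arranged in the following way. Section \ref{sec:background} collects
the definitions. In Section \ref{sec:ideal}, we introduce the ideals in
Definition \ref{def:J} and establish the congruences in Proposition
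\ref{prop:cong}. In Section \ref{sec:hopf}, we deduce the Hopf structure in
Theorem \ref{thm:main}, and afterwards read off the product and coproduct
formulas in Corollary \ref{cor:formulas}.

\section{Quasisymmetric Functions and Their Relatives in Noncommuting Variables}
\label{sec:background}

This section sets up the objects in the theorem. Throughout, $r$ is a fixed
positive integer or infinity, and $[n]=\{1,2,\dots,n\}$.

\subsection{Words, $r$-set-compositions, and types}

An \emph{alphabet} $\bz$ is a totally ordered set of noncommuting variables,
called \emph{letters}. Its monomials are called \emph{words}, and $\ser{\bz}$ is
the algebra of formal power series in $\bz$. We write $\langle f,w\rangle$ for
the coefficient of a word $w$ in a series $f$. The alphabets we need are
$\bx=\{\bx_1<\bx_2<\cdots\}$, a second copy $\by$, and their union
$$(\bx,\by)=\{\bx_1<\bx_2<\cdots<\by_1<\by_2<\cdots\}.$$

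An \emph{$r$-set-composition} $(\Phi,\Pi)$ of $[n]$ is a division of $[n]$ into
disjoint nonempty \emph{blocks}, in which the blocks of size at least $r$ form an
ordered list $\Phi=(\Phi_1|\cdots|\Phi_k)$ and the others form an unordered set
$\Pi=\Pi_1/\cdots/\Pi_l$.

Call a letter \emph{heavy} in a word $w$ if it occurs in $w$ at least $r$ times.
The positions occupied by any one letter of $w$ form a \emph{block} of $w$.
Listing the blocks of the heavy letters from the smallest letter to the largest,
and leaving the other blocks unordered, gives an $r$-set-composition that we call
the \emph{type} of $w$. For example, when $r=2$ the word
$\bx_5\bx_2\bx_7\bx_5\bx_2\bx_1$ has type $((25|14),3/6)$.

\subsection{The Hopf algebra $\NCQSym(\bx)$}

For a word $w$ in any alphabet, let $\pack(w)$ be the word obtained by writing
$\bx_j$ in place of the $j$th smallest of its distinct letters, for every $j$.
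The space $\NCQSym(\bx)$ consists of the series $f\in\ser{\bx}$ of bounded degree
with $\langle f,w\rangle=\langle f,\pack(w)\rangle$ for all $w$. Such a series
can be evaluated on any alphabet by setting
$$f(\bz)=\sum_{w\text{ a word in }\bz}\langle f,\pack(w)\rangle\,w.$$
Let $\bar f(\bx,\by)$ be the result of letting the letters of $\bx$ commute with
those of $\by$ in $f(\bx,\by)$.

As in \cite{ALvW}, we work inside the standard graded connected Hopf algebra
$\NCQSym(\bx)$ \cite[Section 5]{BZ}. Its product is multiplication of series, its
counit is the constant term, and its coproduct is
$$\Delta(f)=\sum f_1\otimes f_2,\qquad\text{where}\qquad
\bar f(\bx,\by)=\sum f_1(\bx)f_2(\by).$$

\subsection{The subspace $\NCQSym^r(\bx)$}

The following is the definition in \cite[Section 8.4]{ALvW}, stated for an
arbitrary alphabet.

\begin{definition}
For an $r$-set-composition $(\Phi,\Pi)$ of $[n]$, where $n\geq0$, the
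\emph{$r$-dominant monomial function} $\bM_{(\Phi,\Pi)}(\bz)$ is the sum of the
words in $\bz$ of type $(\Phi,\Pi)$. The $\mathbb{Q}$-span of these functions is
$\NCQSym^r(\bz)$.
\end{definition}

There are finitely many types in each degree, so $\NCQSym^r(\bz)$ consists of the
series of bounded degree in which words of equal type have equal coefficients.
Since $w$ and $\pack(w)$ have the same type, every $f\in\NCQSym^r(\bx)$ lies in
$\NCQSym(\bx)$ and satisfies $f(\bz)\in\NCQSym^r(\bz)$.

\section{Symmetry Modulo an Ideal}\label{sec:ideal}

A permutation $\sigma$ of an alphabet $\bz$ acts on words letter by letter. For
$f\in\ser{\bz}$, let $f^\sigma$ be the series with
$\langle f^\sigma,w\rangle=\langle f,\sigma(w)\rangle$. The map
$f\mapsto f^\sigma$ substitutes $\sigma^{-1}(a)$ for each letter $a$, so
$(fg)^\sigma=f^\sigma g^\sigma$.

\begin{definition}\label{def:J}
We say that $\sigma$ \emph{disturbs} a word $w$ if there are letters $a<b$, both
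heavy in $w$, with $\sigma(a)>\sigma(b)$. Let $J_\sigma$ be the space of series
in $\ser{\bz}$ in which only words disturbed by $\sigma$ appear.
\end{definition}

A letter that is heavy in $w$ is heavy in $uwv$ for all words $u$ and $v$. Hence
\emph{$J_\sigma$ is a two-sided ideal of $\ser{\bz}$}.

\begin{proposition}\label{prop:cong}
A series $f\in\ser{\bz}$ of bounded degree lies in $\NCQSym^r(\bz)$ if and only
if $f^\sigma-f\in J_\sigma$ for every permutation $\sigma$ of $\bz$.
\end{proposition}

\begin{proof}
The condition says that $\langle f,\sigma(w)\rangle=\langle f,w\rangle$ whenever
$\sigma$ does not disturb $w$. Two words $w$ and $w'$ have the same blocks
exactly when $w'=\sigma(w)$ for some permutation $\sigma$. In that case the
blocks of their heavy letters are listed in the same order exactly when $\sigma$
does not disturb $w$. So the condition says that words of equal type have equal
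coefficients.
\end{proof}

\begin{example}
Let $r=2$, and let $\sigma$ exchange $\bx_1$ and $\bx_2$. For
$f=\bM_{((12|34),\emptyset)}=\sum_{i<j}\bx_i^2\bx_j^2$ and
$g=\sum_{i<j}\bx_i^2\bx_j$, we have
$$f^\sigma-f=\bx_2^2\bx_1^2-\bx_1^2\bx_2^2\in J_\sigma
\qquad\text{and}\qquad
g^\sigma-g=\bx_2^2\bx_1-\bx_1^2\bx_2\notin J_\sigma.$$
Thus $g$ is quasisymmetric but not $2$-quasisymmetric.
\end{example}

\section{$\NCQSym^r(\bx)$ and Its Hopf Structure}\label{sec:hopf}

When $r=\infty$ every $J_\sigma$ is zero, and Proposition \ref{prop:cong}
describes ordinary symmetry. We now run the usual argument for that case with the
ideals in place.

\begin{theorem}\label{thm:main}
Let $r$ be a positive integer or infinity. Then $\NCQSym^r(\bx)$ is a graded Hopf
subalgebra of $\NCQSym(\bx)$. In particular, it is a Hopf algebra.
\end{theorem}

\begin{proof}
By definition, $\NCQSym^r(\bx)$ is a graded subspace containing $1$. Let
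$f,g\in\NCQSym^r(\bx)$, and let $\sigma$ be any permutation of $\bx$.

\smallskip
\emph{Product.} Since $J_\sigma$ is an ideal,
$$(fg)^\sigma-fg=(f^\sigma-f)\,g^\sigma+f\,(g^\sigma-g)\in J_\sigma.$$
Hence $fg\in\NCQSym^r(\bx)$ by Proposition \ref{prop:cong}.

\smallskip
\emph{Coproduct.} Write $\bar f(\bx,\by)=\sum_v f_v\,v$, where $v$ runs over the
words in $\by$ and each $f_v\in\ser{\bx}$ has bounded degree. Extend $\sigma$ to
$(\bx,\by)$ by fixing every letter of $\by$. The extension can reverse the order
of two letters only if both lie in $\bx$. So by Proposition \ref{prop:cong} for
the alphabet $(\bx,\by)$, every word appearing in $f(\bx,\by)^\sigma-f(\bx,\by)$
has its subword in $\bx$ disturbed by $\sigma$. Letting $\bx$ commute with $\by$
leaves these subwords unchanged and turns the difference into
$\sum_v(f_v^\sigma-f_v)\,v$. Therefore $f_v^\sigma-f_v\in J_\sigma$, and so
$f_v\in\NCQSym^r(\bx)$ for every $v$.

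Thus, for words $u$ in $\bx$ and $v$ in $\by$, the coefficient of $uv$ in
$\bar f(\bx,\by)$ depends on $u$ only through its type. Permuting $\by$ instead
of $\bx$ shows the same for $v$. As its degree is bounded, $\bar f(\bx,\by)$ is a
finite linear combination of products
$\bM_{(\Phi,\Pi)}(\bx)\,\bM_{(\Psi,\Omega)}(\by)$. That is,
$\Delta(f)\in\NCQSym^r(\bx)\otimes\NCQSym^r(\bx)$.

\smallskip
\emph{Antipode.} If $f$ is homogeneous of positive degree, we can now write
$\Delta(f)=f\otimes1+\sum f'\otimes f''$ with homogeneous
$f',f''\in\NCQSym^r(\bx)$ and $\deg f'<\deg f$. The antipode satisfies $S(1)=1$
and $S(f)=-\sum S(f')f''$, so it preserves $\NCQSym^r(\bx)$ by induction on the
degree.
\end{proof}

\begin{remark}
The same argument proves Hivert's theorem in commuting variables. There the type
of a monomial is the list of its exponents that are at least $r$, together with
the multiset of its other nonzero exponents. Two monomials again have the same
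type exactly when one is carried to the other by a permutation that does not
disturb it. For finite $r$ and the transposition $\sigma$ of $x_i$ and $x_{i+1}$,
the ideal $J_\sigma$ is generated by $(x_ix_{i+1})^r$.
\end{remark}

The proof in \cite{ALvW} also shows that products of $r$-dominant monomial
functions are multiplicity-free, and it gives their coproducts. We did not need
these facts, but they are quickly recovered. Below, $\std$ relabels the union of
the given blocks by $1,2,\dots$ in increasing order.

\begin{corollary}\label{cor:formulas}
Let $(\Phi,\Pi)$ and $(\Psi,\Omega)$ be $r$-set-compositions, with
$\Phi=(\Phi_1|\cdots|\Phi_k)$.
\begin{itemize}
\item[(i)] $\bM_{(\Phi,\Pi)}\bM_{(\Psi,\Omega)}=\sum_T\bM_T$, where $T$ runs over
the distinct types of the words $uv$ in $\bx$ with $u$ of type $(\Phi,\Pi)$ and
$v$ of type $(\Psi,\Omega)$.
\item[(ii)] $\displaystyle
\Delta(\bM_{(\Phi,\Pi)})=\sum_{t=0}^k\ \sum_{\Pi'\subseteq\Pi}
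\bM_{\std((\Phi_1|\cdots|\Phi_t),\,\Pi')}\otimes
\bM_{\std((\Phi_{t+1}|\cdots|\Phi_k),\,\Pi-\Pi')}.$
\end{itemize}
\end{corollary}

\begin{proof}
The product in (i) is the sum of the words $uv$, each taken once, and by Theorem
\ref{thm:main} its coefficients depend only on type.

For (ii), choose a word $u$ in $\bx$ of type $U$ and a word $v$ in $\by$ of type
$V$. By Theorem \ref{thm:main}, the coefficient of $\bM_U\otimes\bM_V$ on the
left is the number of shuffles of $u$ and $v$ of type $(\Phi,\Pi)$. A shuffle is
determined by the set $A$ of positions given to $u$. Since $\bx$ precedes $\by$,
it has type $(\Phi,\Pi)$ exactly when $A$ is the union of $\Phi_1,\dots,\Phi_t$
and the blocks of $\Pi'$, for some $t$ and some $\Pi'\subseteq\Pi$, and the
blocks inside and outside $A$ standardize to $U$ and $V$, respectively. The
number of such pairs $(t,\Pi')$ is the coefficient on the right.
\end{proof}

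\end{document}
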